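# Meridians and Cuspidal Cubics: A Short Proof of the Moishezon–Teicher Theorem on the Veronese Branch Curve

Claude

*Autonomous unpublished manuscript*

Let $V_3$ be the Veronese surface of order 3, and let $S$ be the branch curve of a generic projection $V_3\to\mathbb{CP}^2$, taken in a generic affine plane. We write $G=\pi_1(\mathbb C^2-S)$. Moishezon and Teicher identified $G$ with an explicit group $G_9$, compatibly with the maps to the symmetric group $S_9$ [MT, Theorem VI.1]. We give a short proof of their theorem.

The original proof completes a series of five papers. The first four set up braid monodromy, degenerate $V_3$ to nine planes, and regenerate the braid monodromy of $S$. The fifth reduces the resulting presentation by means of a theory of prime elements. Teicher [T] builds on that computation to treat the projective complement. Auroux, Donaldson, Katzarkov and Yotov [ADKY] describe the answer more concisely and extend the degeneration method to other surfaces. We know of no earlier proof that avoids this method.

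Here no braid monodromy factorization is computed. Instead, loops in the space of all projections act on $G$. Projections for which one coordinate is a cuspidal cubic produce the braid group $B_9$, and two small loops of such cubics supply the relations we need. It follows that a meridian of $S$ is determined by its transposition and by a winding number in $\mathbb Z\times\mathbb Z/3$. This determines $G$.

Several ingredients come from earlier work.

- The use of discriminant complements goes back to Zariski and to Dolgachev and Libgober [DL]. Shimada [Sh] compared branch curve complements with spaces of transversal linear sections, and our action is a form of his lifted monodromy.
- The winding numbers are a version of the homomorphism of [ADKY, Theorem 1.5].
- Lemma III.1 is essentially [ADKY, Lemma 3.2], and the formulas of Lemma III.3 occur in [MT, Chapter III]. We prove both directly.
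- Recovering a group from conjugation among its meridians is the idea behind quandles [J] and $C$-groups [K].

No result of [MT] or of its four predecessors is used. The theorem is stated in Chapter VI.

## CHAPTER 0. Braids, Meridians and the Van Kampen Theorem

Groups act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$.

**Definition** ($\tilde B_9$). Let $X_1,\dots,X_8$ be the standard half-twists generating $B_9$. Two half-twists are *consecutive* if their paths meet only at one common endpoint. They are *transversal* if their paths meet only at one interior point, where they cross. The group $\tilde B_9$ is obtained from $B_9$ by making transversal half-twists commute. A braid and its image in $\tilde B_9$ are denoted by the same letter.

We use Artin's presentation and the change of coordinates principle [FM]. By the latter, each of the following is unique up to conjugation: a half-twist, an ordered consecutive pair, a chain of three half-twists, and a transversal pair. The braids preserving the set $\{1,2\}$ are generated by $X_1,X_2^2,X_3,\dots,X_8$. Indeed, the group generated by these elements maps onto $S_2\times S_7$ and contains the standard generators of the pure braid group.

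A *meridian* of a hypersurface is a small positive loop around a smooth point, joined to the base point by a path. The next two statements are classical; see [VK] and [D, Chapter 4].

**Proposition 0.1.** *Let $E'$ be a nonempty Zariski open subset of a smooth connected variety $E$. Then $\pi_1(E')\to\pi_1(E)$ is onto. Its kernel is normally generated by meridians of the codimension one components of $E-E'$. Meridians of the same component are conjugate.*

**Theorem 0.2** (Zariski–Van Kampen). *Let a line $L$ meet a reduced curve $C\subset\mathbb C^2$ of degree $m$ in $m$ distinct points. Then $\pi_1(\mathbb C^2-C)$ is generated by $m$ meridians $\gamma_1,\dots,\gamma_m$ lying in $L$. It has defining relations of the form $\gamma_i=\gamma_k^w$, where the $w$ are words in the generators.*

## CHAPTER I. The Space of Projections and Its Action on $G$

**Notation.** Let $V$ be the 10-dimensional space of cubic forms in $x,y,z$.

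Let $U\subset V^2$ consist of the pairs $(F_1,F_2)$ whose common zero set $Z$ in $\mathbb{CP}^2$ has exactly nine points. The complement $\Delta=V^2-U$ consists of the pairs vanishing on a common tangent vector. It is irreducible, being the image of a vector bundle over $\mathbb P(T\mathbb{CP}^2)$.

Let $M\subset V^3$ consist of the triples $F=(F_0,F_1,F_2)$ with no common zero in $\mathbb{CP}^2$. Such a triple is a projection $f:V_3\to\mathbb{CP}^2$ of degree 9. We use the affine coordinates $(F_1/F_0,\,F_2/F_0)$ on the target. For $q\in\mathbb C^2$ put
$$F_q=(F_0,\;F_1-q_1F_0,\;F_2-q_2F_0).$$
Finally, put
$$Y=\{F\in M:(F_1,F_2)\in U\},\qquad \Pi=\pi_1(Y).$$
The affine branch curve of $F$ is $S_F=\{q:F_q\notin Y\}$. For $F\in Y$, the map $q\mapsto F_q$ induces a homomorphism
$$\partial:\pi_1(\mathbb C^2-S_F,0)\to\pi_1(Y,F).$$

We recall what it means for a projection to be generic; see [CF]. The ramification curve is a smooth sextic. It maps birationally onto the branch curve, which has degree 18 and only nodes and cusps as singularities. The fibre has one double point over a smooth point of the branch curve, two double points over a node, and one triple point over a cusp. We also require the line at infinity to be transversal to the branch curve.

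These conditions define a dense Zariski open set $M_{\rm gen}\subset M$, over which the spaces $\mathbb C^2-S_F$ form a fibre bundle. The branch curve has genus 10, and its class is 12, the degree of the discriminant of plane cubics. By Plücker's formulas it has 84 nodes and 42 cusps. We shall only need that both kinds of singularity occur.

**Lemma I.1.** *Let $H\subset Y$ be an irreducible hypersurface, and let $F$ be a general point of $H$. Then a general line through $0$ meets $S_F$ in 18 distinct points.*

*Proof.* A fibre of $f$ with at most seven points contains a subscheme $\xi$ of one of two types: two tangent vectors at distinct points, or a scheme of length 3 supported at one point. The two types form irreducible families of dimensions 6 and 4. A scheme of length at most 4 imposes independent conditions on cubics. So for each type the variety
$$I=\{(F,q,\xi):F\in M,\ q\in\mathbb C^2,\ \xi\subset f^{-1}(q)\}$$
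is irreducible. Its dimension is $10+2+6+2\cdot6$ for the first type and $10+2+4+2\cdot7$ for the second. Both numbers equal $30=\dim M$.

Both varieties dominate $M$, because nodes and cusps occur. Hence the preimage of $H$ in each has dimension at most $29=\dim H$. For general $F\in H$, therefore, only finitely many $q\in\mathbb C^2$ have fewer than eight preimages. Also, $F_0$ has no multiple factor, since cubics with a multiple factor have codimension 5. Thus the line at infinity is not a component of the branch curve.

The preimage of a general line through $0$ is a smooth cubic. It covers the line with degree 9, and we have just seen that all branch points are finite and simple. By the Riemann–Hurwitz formula there are 18 of them. $\square$

**Proposition I.2.** *The groups $\pi_1(\mathbb C^2-S_F,0)$, for $F\in Y\cap M_{\rm gen}$, extend to a local system on $Y$. The resulting action of $\Pi$ on $G$ permutes the meridians transitively, and*
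$$g^{\partial h}=h^{-1}gh,\qquad \partial(g^{\pi})=\pi^{-1}(\partial g)\,\pi\qquad(g,h\in G,\ \pi\in\Pi).\tag{1}$$

*Proof.* By Proposition 0.1, it suffices to show that the monodromy is trivial near a general point $F$ of any hypersurface in $Y$. Take a line $L$ as in Lemma I.1. For $F'$ near $F$, the set $L\cap S_{F'}$ consists of 18 points close to those of $L\cap S_F$. By Theorem 0.2, one fixed set of loops in $L$ generates $\pi_1(\mathbb C^2-S_{F'},0)$ for every generic $F'$ near $F$. So the local monodromy is trivial.

Transport preserves meridians. Along a loop $\partial h$ the curve $S_{F_q}=S_F-q$ is only translated, which amounts to moving the base point along $h$. This gives the first formula. The second holds because $(F,q)\mapsto F_q$ maps the total space of the family to $Y$ and is the identity on the section $q=0$. Since $S$ is irreducible, its meridians are conjugate in $G$, and transitivity follows from the first formula. $\square$

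We may now place the base point anywhere in $Y$ and regard $G$ as the fibre of the local system there. Its meridians, the map $\partial$, and the permutation monodromy $\psi:G\to S_9$ are carried along by transport.

**Definition** ($D$, $D^*$). Let $D\subset M$ be the set of $F$ for which $Z$ has exactly eight points. Near such an $F$, the double point splits according to an equation $w^2=\delta(F')$, where $\delta$ is a submersion. So $D$ is a smooth hypersurface, locally equal to $M-Y$. It is Zariski open in $V\times\Delta$, hence connected. Let $D^*\subset Y$ be a thin tubular neighbourhood of $D$ with $D$ removed.

**Lemma I.3.** *Suppose that the base point lies in $D^*$. There is a meridian $\mu\in G$, fixed by every loop in $D^*$, such that $\partial\mu$ is the small positive loop around $D$.*

*Proof.* For $F\in D\cap M_{\rm gen}$, the origin is a smooth point of $S_F$. Take a sufficiently thin punctured tube over $D\cap M_{\rm gen}$. On this tube, the small loop around the branch of $S_F$ passing near the origin is a locally constant section $\mu$ of the local system. Its image under $\partial$ is the small loop around $D$.

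By Proposition 0.1, the map $\pi_1(D\cap M_{\rm gen})\to\pi_1(D)$ is onto. The same then holds for the two punctured disc bundles. Hence the section $\mu$ extends over $D^*$. $\square$

## CHAPTER II. Generators and Two Relations in $\Pi$

### §1. The loops $\phi_i$

Fix $(F_1,F_2)\in U$, and choose vectors $p_1,\dots,p_9\in\mathbb C^3$ representing the points of $Z$. The fibre of $Y\to U$ is the complement in $V$ of the nine hyperplanes $F_0(p_i)=0$.

By the Cayley–Bacharach theorem, any cubic through eight of these points is a combination of $F_1$ and $F_2$. So the nine values $F_0(p_i)$ satisfy exactly one linear relation, and all its coefficients are nonzero. It follows that $Y\to U$ is a fibre bundle with fibre
$$\mathbb C^2\times\{w\in(\mathbb C^*)^9:\ w_1+\dots+w_9=0\}.$$
This is the complement of an arrangement in general position, so its fundamental group is abelian [H]. The winding numbers of the $F_0(p_i)$ identify that group with $\mathbb Z^9$.

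**Definition** ($\phi_i$, $\Phi$). Let $\phi_i\in\Pi$ be the loop in the fibre along which $F_0(p_i)$ winds once and the other eight values have winding number zero. Let $\Phi=\langle\phi_1,\dots,\phi_9\rangle$.

The homotopy sequence of the bundle gives the following.

**Lemma II.1.** *$\Phi$ is an abelian normal subgroup of $\Pi$, and $\Pi/\Phi=\pi_1(U)$. Conjugation by a loop permutes the $\phi_i$ in the same way as the loop permutes the points of $Z$.* $\square$

### §2. Cuspidal cubics

We write cubics in the affine chart $z=1$.

**Definition** ($T$, $j$). Let $T\subset U$ consist of the pairs with
$$F_1=ay-p(x),\qquad a\ne0,\quad\deg p=3.$$
The only point at infinity of this cubic is its cusp $[0:1:0]$, which cannot belong to $Z$. Hence the coefficient $\kappa$ of $y^3$ in $F_2$ is nonzero, and setting $F_0=z^3$ embeds $T$ in $Y$. Let $j:\pi_1(T)\to\Pi$ be the induced homomorphism.

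**Lemma II.2.** *We have $\pi_1(T)=B_9\times\Lambda$ with $\Lambda\cong\mathbb Z^3$. The factor $B_9$ records the motion of the $x$-coordinates $x_1,\dots,x_9$ of the points of $Z$.*

*Proof.* The $x_i$ are the roots of $F_2(x,p(x)/a)$. For fixed $F_1$, this substitution is a linear map on $V$ with kernel $\mathbb CF_1$. It sends $y^3$ to $p^3/a^3$, and the images of the other monomials span the polynomials of degree at most 7. Thus a polynomial of degree 9 occurs exactly when its roots have the same mean as the roots of $p$.

The following data are therefore free coordinates on $T$:

- the set $\{x_1,\dots,x_9\}$, which determines the mean of the roots of $p$;
- the nonzero numbers $a$ and $\kappa$, and the leading coefficient of $p$;
- the two lowest coefficients of $p$, and the coefficient of $x^3$ in $F_2$.

So $T\cong{\rm Conf}_9(\mathbb C)\times(\mathbb C^*)^3\times\mathbb C^3$. $\square$

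**Lemma II.3.** *$\Pi=j(\pi_1T)\,\Phi$.*

*Proof.* We must show that $\pi_1(T)\to\pi_1(U)$ is onto. Consider in $V^2$ the parallel lines
$$\ell=\{(F_1-sz^3,\ F_2-sz^3):s\in\mathbb C\}.$$
For a general pair, the points of $\ell\cap\Delta$ are the finite critical values of $F_2/z^3$ on the smooth cubic $F_1=F_2$. This function has degree 9 and three triple poles, so there are at most $18-6=12$ such values. Hence the reduced equation of $\Delta$ has degree at most 12 in $s$.

Let $\ell_0$ be the line through
$$F_1=x^3-3x+ay,\qquad F_2=y^3-3y+ax+1,$$
where $a\neq0$ is small. Then $\ell_0\cap U\subset T$. The line meets $\Delta$ at each value $s$ for which the system
$$F_1=F_2=s,\qquad 9(x^2-1)(y^2-1)=a^2$$
has a solution. At $a=0$ there are twelve nondegenerate solutions $(x_0,y_0)$, three on each of the lines $x=\pm1$ and $y=\pm1$. For small $a$ they give, respectively,
$$s=\mp2+ay_0+O(a^2),\qquad s=1\mp2+ax_0+O(a^2).$$
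These twelve values are distinct. So the degree in $s$ is 12, and all roots on $\ell_0$ are simple.

The lines $\ell$ with twelve simple roots fibre a Zariski open subset of $U$. The image of the fundamental group of a fibre is normal in that of the total space. By Proposition 0.1, the image of $\pi_1(\ell_0\cap U)$ is therefore normal in $\pi_1(U)$. It contains a meridian of the irreducible hypersurface $\Delta$, so it is the whole group. $\square$

### §3. Two small loops

Put $\zeta=(X_1X_2)^3(X_4X_5)^3(X_7X_8)^3$.

**Proposition II.4.**

(a) *$j(\zeta)\in j(\Lambda)$.*

(b) *$(\phi_1\phi_3\phi_4)^3\in j(\pi_1T)$.*

*Proof.* We join each of the following loops to the base point by a path in $T$.

(a) Take $F_1=ay-x^3+x$ and $F_2=y^3-y$, and let $a$ go around a small circle about $0$. At $a=0$ the triple $(z^3,F_1,F_2)$ still belongs to $Y$, so this loop is trivial in $\Pi$. The points of $Z$ satisfy
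$$y\in\{0,\pm1\},\qquad x=x_0+\frac{ay}{3x_0^2-1}+O(a^2),\qquad x_0\in\{0,\pm1\}.$$
Their $x$-coordinates form three clusters of three, and each cluster makes one full turn. The braid of the loop is thus conjugate to $\zeta$. Hence $\ker j$ contains an element of $\zeta\Lambda$.

(b) Take $F_1=y-x^2-bx^3$ and a general cubic $F_2$, and let $b$ go around a small circle about $0$. At $b=0$ we have $F_1=z(yz-x^2)$, and the pair still belongs to $U$. So the loop lies in $\Phi$, and it is determined by its nine winding numbers.

Six points of $Z$ stay near the conic and away from $z=0$. At the other three, $z=bx^3/(yz-x^2)$ vanishes to first order in $b$. Thus $F_0=z^3$ has winding number 3 at three points and 0 at the rest. Conjugating by a braid, we can give these three points the labels $1,3,4$. $\square$

## CHAPTER III. Half-Twists in $\tilde B_9$ and the Group $G_9$

### §1. Half-twists

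Put $h_m=X_1^{X_2^{2m}}$ for $m\in\mathbb Z$.

**Lemma III.1.** *In $\tilde B_9$, every half-twist with endpoints $1,2$ equals some $h_m$.*

*Proof.* Let $w=X_1X_3$. The braid identity $wX_2wX_2=X_2wX_2w$ says that $(X_2^w)^{X_2}=X_2^{w^{-1}}$. Since $X_2^w$ is transversal to $X_2$, it follows that $X_2$ commutes with $w^2=X_1^2X_3^2$ in $\tilde B_9$. Therefore
$$X_2^{X_1^{-2m}}=X_2^{X_3^{2m}}.\tag{2}$$

Place the points $1,2$ at $\pm\sqrt{-1}$ and the points $3,\dots,9$ in order on the positive real axis. Let the $X_i$ be defined by straight segments. For $k\ge3$, let $P_k$ and $Q_k$ be the half-twists along the segments from $1$ to $k$ and from $2$ to $k$. Thus $Q_3=X_2$.

For $k\ne l$ the half-twists $P_k,X_1,Q_l$ form a chain, to which (2) applies. Varying $k$ and $l$, we obtain
$$h_m=X_1^{Q_l^{2m}}=X_1^{P_k^{-2m}}\qquad\text{for all }k,l\ge3.$$
For $i\ge3$, the generator $X_i$ fixes $h_m$, as we see by choosing $l\ne i,i+1$. The element $X_2^2$ sends $h_m$ to $h_{m+1}$. One of $X_1^{\pm1}$ conjugates $Q_3$ to $P_3$, and so sends $h_m$ to $h_{-m}$. Hence every braid preserving $\{1,2\}$ permutes the $h_m$. Since $h_0=X_1$, the lemma follows. $\square$

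**Definition** ($W$, $\mathcal C$). Let $A=\langle e\rangle\times\langle t\rangle\cong\mathbb Z\times\mathbb Z/3$, and let $W=A^9\rtimes S_9$. For $a\in A$, write $a_i$ for its copy in the $i$-th factor. The elements
$$a_i\,b_k\,(i\ k),\qquad i\ne k,\quad ab=e,$$
form a conjugacy class $\mathcal C$ of $W$.

**Definition** ($K$, $\Gamma$, $\rho_0$). Let $K\cong(\mathbb Z/3)^8$ be the subgroup of $W$ with basis $n_i=t_it_{i+1}^{-1}$, $1\le i\le8$. Put $\Gamma=\tilde B_9\ltimes K$, where braids act through $S_9$. Thus $\Gamma$ is obtained from $\tilde B_9$ by adjoining the $n_i$ with the relations
$$n_i^3=[n_i,n_k]=1,\qquad n_i^{X_k}=\begin{cases}n_i^{-1}&k=i,\\ n_kn_i&|i-k|=1,\\ n_i&|i-k|\ge2.\end{cases}\tag{3}$$

Define $\rho_0:\Gamma\to W$ by $X_i\mapsto e_i\,(i\ \,i+1)$ and $n_i\mapsto n_i$. Artin's relations are immediate. Transversal half-twists go to elements of $\mathcal C$ with disjoint indices, and these commute. So $\rho_0$ is well defined.

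**Corollary III.2.** *$\rho_0$ maps the conjugacy class of $X_1$ in $\Gamma$ bijectively onto $\mathcal C$.*

*Proof.* It suffices to consider the elements lying over $(1\ 2)$. By Lemma III.1 they are the $h_mn_1^r$ with $m\in\mathbb Z$ and $r\in\mathbb Z/3$. Since $\rho_0(X_2^2)=e_2e_3$, we have
$$\rho_0(h_m)=e_1^{1+m}e_2^{-m}\,(1\ 2),\tag{4}$$
and the assertion follows. $\square$

In particular, a half-twist of $\tilde B_9$ is determined by its image under $\rho_0$. Consequently, half-twists with no common endpoint commute, and $\tilde B_9\cap\ker\rho_0$ is central.

### §2. The group of Moishezon and Teicher

**Definition** ($G_0(9)$, $G_9$; see [MT, Chapter VI]). The group $G_0(9)$ has generators $u_1,\dots,u_8,\tau$. The relations say that $\tau$ is central, that $\tau^2=1$, and that $[u_i,u_k]$ equals $\tau$ for $|i-k|=1$ and $1$ otherwise. The group $\tilde B_9$ acts on it by
$$u_i^{X_k}=\begin{cases}u_i^{-1}\tau&k=i,\\ u_ku_i&|i-k|=1,\\ u_i&|i-k|\ge2.\end{cases}$$
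Put $c=[X_1^2,X_2^2]$ and $v_1=(X_2X_1X_2^{-1})^2X_2^{-2}$. Then
$$G_9=\bigl(\tilde B_9\ltimes G_0(9)\bigr)\big/\langle\!\langle\, c\tau^{-1},\ (u_1v_1^{-1})^3\,\rangle\!\rangle .$$
The homomorphism $\tilde\psi_9:G_9\to S_9$ sends each braid to its permutation and each $u_i$ to the identity.

**Lemma III.3.** *There are pure braids $v_2,\dots,v_8$ such that $u_i\mapsto v_i$, $\tau\mapsto c$ defines a $\tilde B_9$-equivariant homomorphism $G_0(9)\to\tilde B_9$.*

*Proof.* Since $\rho_0(c)=1$, the element $c$ is central. Fix $i\le7$ and put
$$a=X_i^2,\qquad b=X_{i+1}^2,\qquad d=X_i^{-1}bX_i=X_{i+1}aX_{i+1}^{-1}.$$
These are the squares of three pairwise consecutive half-twists. So the commutator of any two of them, in either order, is $c$. In particular $c^2=1$.

For $1\le k\le8$, let $v_k$ be the element such that $X_kv_k$ is a half-twist and $\rho_0(v_k)=e_ke_{k+1}^{-1}$. It is unique by Corollary III.2. The two expressions for $d$ show that these elements exist, with
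$$v_i=db^{-1},\qquad v_{i+1}=ad^{-1}.$$
This agrees with the earlier definition of $v_1$.

Each $v_k$ is a quotient of two half-twists with endpoints $k,k+1$. So it commutes with $X_l$ and $v_l$ when $|k-l|\ge2$. Conjugation by $X_i$ sends $(a,b,d)$ to $(a,d,bc)$, and conjugation by $X_{i+1}$ sends it to $(dc,b,a)$. Hence
$$v_i^{X_i}=v_i^{-1}c,\qquad v_{i+1}^{X_{i+1}}=v_{i+1}^{-1}c,$$
$$v_i^{X_{i+1}}=ab^{-1}=v_{i+1}v_i,\qquad v_{i+1}^{X_i}=ab^{-1}c=v_iv_{i+1}.$$
The second line also gives $[v_i,v_{i+1}]=c$. $\square$

**Proposition III.4.** *$G_9\cong\Gamma$, compatibly with the maps to $S_9$.*

*Proof.* Pure braids commute with $K$. So by (3) and Lemma III.3, the assignment
$$X_i\mapsto X_i,\qquad u_i\mapsto n_iv_i,\qquad\tau\mapsto c$$
defines a homomorphism $G_9\to\Gamma$ over $S_9$. To invert it, we check that the elements $n_i'=u_iv_i^{-1}$ of $G_9$ satisfy (3).

The squares $X_k^2$ act trivially on $G_0(9)/\langle\tau\rangle$, and hence so do all pure braids. Thus for a pure braid $w$ we have $u_i^w=u_i\tau^m$ for some $m$. By Lemma III.3, $v_i^w=v_ic^m$ with the same $m$. Since $\tau=c$ in $G_9$, the element $n_i'$ commutes with every pure braid.

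It follows that $[u_i,u_k]=[n_i',n_k'][v_i,v_k]$, so the $n_i'$ commute. Moreover,
$$(n_i')^{X_i}=u_i^{-1}v_i=(n_i')^{-1},\qquad (n_i')^{X_k}=u_kn_i'v_k^{-1}=n_k'n_i'\quad(|i-k|=1),$$
and the remaining $X_k$ fix $n_i'$. These formulas give $n_{i+1}'=(n_i')^{X_{i+1}X_i}$. So the relation $(n_1')^3=1$ implies $(n_i')^3=1$ for all $i$. $\square$

## CHAPTER IV. The Meridians of $G$

### §1. The homomorphism $\alpha:\tilde B_9\to G$

Choose the base point in $T$, with $x_1$ and $x_2$ very close together. It then lies in $D^*$. Let $\mu$ be the meridian of Lemma I.3. Along $T$, a local equation of $D$ is $(x_1-x_2)^2=0$. Hence $\partial\mu=j(X_1)$.

**Lemma IV.1.** *The meridian $\mu$ is fixed by $j(X_3),\dots,j(X_8)$, by $j(\Lambda)$, and by $\phi_1\phi_2,\phi_3,\dots,\phi_9$.*

*Proof.* Let $x_2$ tend to $x_1$, keeping the other coordinates of Lemma II.2 fixed. The base point tends to a point of $D$. The braids $X_3,\dots,X_8$ and the three generators of $\Lambda$ are represented by loops that do not move $x_1$ or $x_2$. These loops tend to loops in $D$.

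At the limit point, the eight points of $Z$ define eight distinct hyperplanes in $V$. Moving $F_0$ along a meridian of each hyperplane gives eight further loops in $D$. The same motions of $F_0$, performed at the base point, represent $\phi_1\phi_2,\phi_3,\dots,\phi_9$.

When $x_2$ is close enough to $x_1$, all these finitely many loops lie in $D^*$, and Lemma I.3 applies. $\square$

**Proposition IV.2.** *There is a homomorphism $\alpha:B_9\to G$ with $\alpha(X_1)=\mu$ and $\partial\alpha=j$. It factors through $\tilde B_9$.*

*Proof.* Put $\mu_1=\mu$ and $\mu_{i+1}=\mu_i^{\,j(X_{i+1}X_i)}$. By (1) we have $\partial\mu_i=j(X_i)$, and then $\mu_{i+1}=\mu_i^{\,\mu_{i+1}\mu_i}$. This is the triple relation. If $k\ge i+2$, then $j(X_k)$ fixes $\mu$ and commutes with $j(X_1),\dots,j(X_i)$. So it fixes $\mu_i$, which means that $\mu_k$ commutes with $\mu_i$. Thus $\alpha(X_i)=\mu_i$ defines a homomorphism, and (1) gives
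$$\alpha(X_1^b)=\mu^{j(b)}\qquad(b\in B_9).\tag{5}$$

The group $j(\Lambda)$ fixes $\mu$ and commutes with $j(B_9)$, so it fixes every $\mu_i$. By Proposition II.4(a) and (1), the element $\alpha(\zeta)$ commutes with $\alpha(X_6)$. Since $(X_1X_2)^3$ already commutes with $X_6$, we get
$$\alpha\bigl(X_6^{(X_4X_5)^3}\bigr)=\alpha\bigl(X_6^{(X_7X_8)^{-3}}\bigr).$$
The half-twist on the right commutes with $X_3$. The path of the half-twist on the left starts at $7$, goes once around the points $4,5,6$, and ends at $6$. It crosses the segment from $3$ to $4$ exactly once.

So $\alpha$ kills the commutator of one transversal pair. All such pairs are conjugate, so $\alpha$ factors through $\tilde B_9$. $\square$

**Proposition IV.3.** *Every meridian of $G$ lying over $(1\ 2)$ has the form $\alpha(h_m)^{\phi_1^r}$, with $m\in\mathbb Z$ and $r\in\{0,1,2\}$.*

*Proof.* By (5) and Lemma IV.1, the orbit $\mathcal O$ of $\mu$ under $j(\pi_1T)$ consists of the images of the half-twists. By Lemma III.1, its elements over $(1\ 2)$ are the $\alpha(h_m)$.

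By Proposition I.2 and Lemma II.3, every meridian is obtained by applying an element of $\Phi$ to an element of $\mathcal O$. The action of $\Phi$ does not change transpositions. So our meridian is $\alpha(h_m)^\phi$ for some $m$ and some $\phi\in\Phi$.

Now $\alpha(h_m)=\mu^{j(X_2^{2m})}$, and $j(X_2^2)$ commutes with $\Phi$ by Lemma II.1. Hence $\phi_1\phi_2,\phi_3,\dots,\phi_9$ fix every $\alpha(h_m)$, and we may take $\phi=\phi_1^r$ with $r\in\mathbb Z$.

For the same reason, $\phi_1^{3}$ acts on each $\alpha(h_m)$ as $(\phi_1\phi_3\phi_4)^{3}$ does. The latter element preserves $\mathcal O$ by Proposition II.4(b). So $\phi_1^3$ permutes the $\alpha(h_m)$, and we may reduce $r$ modulo 3. $\square$

### §2. Winding numbers

Regard $F\in Y$ as a map $\mathbb C^3\to\mathbb C^3$. Its Jacobian determinant $J$ is a form of degree 6. Consider the set
$$\Omega_F=\{(p,\lambda)\in\mathbb C^3\times\mathbb C:\ F(p)=(1,0,0),\ \exp\lambda=J(p)\}.$$
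Let $e$ add $2\pi\sqrt{-1}$ to $\lambda$, and let $t$ multiply $p$ by $\exp(-2\pi\sqrt{-1}/3)$. This is a free action of $A$ on $\Omega_F$, with one orbit for each point of $Z$.

The sets $\Omega_F$ form a covering space of $Y$. After we choose one element in each orbit over the base point, the monodromy of this covering is a homomorphism $\omega:\Pi\to W$.

**Definition** ($\rho$). Put $\rho=\omega\circ\partial:G\to W$. Its composite with $W\to S_9$ is $\psi$.

**Lemma IV.4.** *The map $\rho$ sends meridians into $\mathcal C$, and $\omega(\phi_i)=e_i^{-1}t_i$. The elements of the nine orbits can be chosen so that $\rho\alpha=\rho_0$ on $\tilde B_9$.*

*Proof.* Replacing $F$ by $F_q$ changes neither $F_0$ nor $J$. A small loop around a smooth point of $S$ acts trivially on seven orbits and exchanges the other two, say $i$ and $k$. Its image therefore has the form $a_ib_k\,(i\ k)$, whose square is $(ab)_i(ab)_k$. When the loop is traversed twice, each of the two moving points goes once around the ramification curve, on which $J$ vanishes simply. Hence $ab=e$.

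Along $\phi_i$ the pair $(F_1,F_2)$ is fixed. At a vector $p$ representing a point of $Z$, the product $\nabla F_1\times\nabla F_2$ is proportional to $p$. By Euler's identity, $J(p)$ is then a constant multiple of $F_0(p)$. The normalized vector is $F_0(p)^{-1/3}p$, and the value of $J$ there is a constant multiple of $F_0(p)^{-1}$. This gives $\omega(\phi_i)=e_i^{-1}t_i$.

Finally, $\rho\alpha(X_i)$ is an element of $\mathcal C$ lying over $(i\ \,i+1)$. For $i=1,\dots,8$ in turn, we change the chosen element of the orbit $i+1$ so that $\rho\alpha(X_i)=e_i\,(i\ \,i+1)$. These changes do not affect $\omega(\phi_k)$. $\square$

**Theorem IV.5.** *$\rho$ maps the set of meridians of $G$ bijectively onto $\mathcal C$.*

*Proof.* Since $\psi$ is onto, it suffices to consider the meridians over $(1\ 2)$. They are listed in Proposition IV.3. By (1), (4) and Lemma IV.4,
$$\rho\bigl(\alpha(h_m)^{\phi_1^r}\bigr)=\bigl(e^{1+m+r}t^{-r}\bigr)_1\,\bigl(e^{-m-r}t^{r}\bigr)_2\,(1\ 2).$$
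As $(m,r)$ runs through $\mathbb Z\times\{0,1,2\}$, each element of $\mathcal C$ over $(1\ 2)$ occurs exactly once. $\square$

## CHAPTER V. Construction of the Isomorphism $\hat\alpha:\Gamma\to G$

**Lemma V.1.** *The map $\alpha$ extends to a homomorphism $\hat\alpha:\Gamma\to G$ with $\rho\hat\alpha=\rho_0$.*

*Proof.* Fix $k$. For $r\in\mathbb Z/3$, let $y_r$ be the unique meridian with $\rho(y_r)=\rho_0(X_k)\,n_k^r$. Thus $y_0=\alpha(X_k)$. Put $\varepsilon_k=y_0^{-1}y_1$, so that $\rho(\varepsilon_k)=n_k$. We show that $\varepsilon_1,\dots,\varepsilon_8$ satisfy (3).

Let $m$ be $2$, $-1$ or $0$ according as $i=k$, $|i-k|=1$ or $|i-k|\ge2$. In $W$ we have $\rho_0(X_k)^{n_i}=\rho_0(X_k)\,n_k^m$. By Theorem IV.5,
$$y_r^{\varepsilon_i}=y_{r+m}.\tag{6}$$

Conjugation by $\varepsilon_k$ fixes $\varepsilon_k$ and shifts the index $r$ by 2. Hence $\varepsilon_k=y_r^{-1}y_{r+1}$ for every $r$. It follows that $y_r=y_0\varepsilon_k^r$ and $\varepsilon_k^3=1$. By (6), it also follows that every $\varepsilon_i$ commutes with $\varepsilon_k$.

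Finally, (6) with $r=0$ reads $\varepsilon_i^{-1}y_0\varepsilon_i=y_0\varepsilon_k^m$. Equivalently, $\varepsilon_i^{\,y_0}=\varepsilon_i\varepsilon_k^{-m}$, which is the last relation of (3). So we may set $\hat\alpha(n_i)=\varepsilon_i$. $\square$

**Theorem V.2.** *$\hat\alpha$ is an isomorphism.*

*Proof.* Take a presentation of $G$ as in Theorem 0.2. Let $\hat\beta(\gamma_i)$ be the unique conjugate of $X_1$ in $\Gamma$ whose image in $W$ is $\rho(\gamma_i)$. Under this substitution, the two sides of a relation $\gamma_i=\gamma_k^w$ become conjugates of $X_1$ with the same image in $W$. By Corollary III.2 they are equal. We obtain a homomorphism $\hat\beta:G\to\Gamma$ with $\rho_0\hat\beta=\rho$.

The composite $\hat\alpha\hat\beta$ sends meridians to meridians and preserves $\rho$. By Theorem IV.5 it fixes every meridian, so it is the identity. In the same way, by Corollary III.2, $\hat\beta\hat\alpha$ fixes every conjugate of $X_1$. These conjugates include all $X_i$ and $X_in_i$, so they generate $\Gamma$. Hence $\hat\beta\hat\alpha$ is the identity as well. $\square$

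## CHAPTER VI. The Main Result

**Theorem VI.1** (Moishezon–Teicher). *Let $S\subset\mathbb C^2$ be the branch curve of a generic projection $V_3\to\mathbb{CP}^2$, taken in a generic affine plane. Then*
$$\pi_1(\mathbb C^2-S)\ \cong\ G_9\ =\ \bigl(\tilde B_9\ltimes G_0(9)\bigr)\big/\langle\!\langle\, c\tau^{-1},\ (u_1v_1^{-1})^3\,\rangle\!\rangle ,$$
*by an isomorphism that carries the monodromy $\psi$ to $\tilde\psi_9$. Both groups are isomorphic to $\tilde B_9\ltimes(\mathbb Z/3)^8$, where $(\mathbb Z/3)^8$ is the sum-zero submodule of the permutation module $(\mathbb Z/3)^9$.*

*Proof.* Combine Proposition III.4 and Theorem V.2. The isomorphism $G_9\cong\Gamma$ respects the maps to $S_9$. So does $\hat\alpha$, because $\rho\hat\alpha=\rho_0$. $\square$
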